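\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{From Fermi-Pasta-Ulam-Tsingou to Korteweg-de Vries through Toda:\\
a short proof of asymptotic integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gallone, Ponno and Rink proved that quasi unidirectional waves in the periodic
Fermi-Pasta-Ulam-Tsingou (FPUT) chain follow the Korteweg-de Vries (KdV) hierarchy to second
order, and to third order if the parameters of the potential satisfy
$14\alpha^3-27\alpha\beta+12\gamma=0$. We give a short proof of this theorem, in which the
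reduced equation is never computed beyond its KdV term. An explicit change of variables, built
from the energy density, turns FPUT waves into Toda waves up to a translation and one third
order term, whose coefficient gives the condition. An induction on the Lax operator then shows
that Toda waves follow the KdV hierarchy to all orders.
\end{abstract}

\noindent{\bf Keywords:} Fermi-Pasta-Ulam-Tsingou, Korteweg-de Vries, Toda chain, Lax pairs,
Normal forms.

\section{Introduction}

The chains of oscillators simulated by Fermi, Pasta, Ulam and Tsingou \cite{FPU} failed to share
their energy among the normal modes within the time of the experiment. This behavior is now
attributed to two nearby integrable systems. One is the KdV equation, which describes long waves
of small amplitude \cite{BP,ZK}. The other is the Toda chain, whose potential can be matched to
that of a generic FPUT chain up to cubic terms \cite{BCP,FFM}.

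Gallone, Ponno and Rink \cite{GPR} asked how far the first approximation can be pushed. For a
periodic chain of $n=1/h$ particles they constructed a formal invariant manifold of waves that
travel essentially in one direction. They showed that the dynamics on it belongs to the KdV
hierarchy to order $h^4$, and to order $h^6$ under one condition on the potential. Their proof
adapts the normal form theory of Kodama and Hiraoka \cite{HK,Kod} to the circle, and in this way
also yields a normal form for general perturbations of KdV. It requires the reduced equation to
order $h^6$, a transformation with $17$ unknown coefficients, $45$ Lie brackets, and the
cokernel of a $20\times13$ matrix. The later accounts known to us \cite{BCM,Gal,GP} rely on the
same method.

In this paper we prove the theorem of \cite{GPR} on the FPUT chain by using both integrable
approximations, one after the other. The idea is that
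\begin{center}
\emph{FPUT waves are Toda waves corrected by a multiple of their energy density,\\
and the Lax operator of a Toda wave is conjugate to a function of a Hill operator.}
\end{center}
The first statement is a computation of about a page, and it produces the condition on the
potential. The second holds to all orders and involves no computation of coefficients. The only
results that we quote are the standard facts on the KdV hierarchy in Remark \ref{rmk:lax}.

Several ingredients have a history. At lowest order, our correction by the energy density plays
the role of Gardner's transformation \cite{MGK}, whose relation to normal forms is explained in
\cite{HK}. The identity behind it is a local form of the cubic integral of the Toda chain
\cite{Hen}. The Toda Lax pair is due to Flaschka and Manakov \cite{Fla,Man}, and the relation of
its spectral edges to Hill operators is studied in \cite{BKP}. The closest precursors of our
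second step are the works of Gieseker \cite{Gie1,Gie2} and of Lin, Ma and Zeng \cite{LMZ}. They
construct unidirectional Toda waves to all orders, and find combinations of Toda flows whose
leading terms are the KdV flows. We need a conjugacy with the KdV hierarchy itself. We obtain it
by making the coefficients of an operator constant from the highest order down, a technique
familiar from KAM theory \cite{BBM}.

Section \ref{sec:main} states the result and Section \ref{sec:waves} constructs the invariant
manifold. In Section \ref{sec:normal} we formulate the two steps as Theorems \ref{thm:FT} and
\ref{thm:TK} and deduce the result from them. They are proved in Sections \ref{sec:FT} and
\ref{sec:TK}.

\section{Formulation of the main result}\label{sec:main}

We use the setting of \cite{GPR}. The periodic FPUT chain is
\[
\ddot q_j=W'(q_{j+1}-q_j)-W'(q_j-q_{j-1})\,,\qquad q_{j+n}=q_j\,,
\]
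with a smooth potential
\[
W(z)=\frac12z^2+\frac\alpha3z^3+\frac\beta4z^4+\frac\gamma5z^5+\OO(z^6)\,,\qquad\alpha\neq0\,.
\]
The Toda chain is the case $W'(z)=(e^{2\alpha z}-1)/(2\alpha)$, where $\beta=\frac23\alpha^2$
and $\gamma=\frac13\alpha^3$.

Let $h=1/n$ and $\T=\R/\Z$. For a function $F$ on $\T$ we write $\partial F=F_x$,
$F_{mx}=\partial^mF$, and
\[
\av F=\int_\T F\,dx\,,\qquad F_\pm(x)=F(x\pm h/2)\,,\qquad DF=\frac{F_+-F_-}h\,.
\]
If $u_t=v$ and $v_t=h^{-2}DW'(h^2Du)$, then $q_j(t)=hu(hj,ht)$ is a motion of the chain. In
terms of the discrete Riemann invariants $U=2\alpha(Du+v)$ and $V=2\alpha(Du-v)$, these
equations give
\begin{equation}\label{eq:UV}
U_t=D[U+f(U+V)]\,,\qquad V_t=-D[V+f(U+V)]\,,
\end{equation}
where $f(z)=2\alpha h^{-2}W'\big(h^2z/(4\alpha)\big)-z/2$. All statements below concern formal
power series in $h$. The following is \cite[Theorem 1]{GPR}, with the remainder $R$ and the
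dependence on time made explicit.

\begin{theorem}\label{thm:main}
System \eqref{eq:UV} has a formal invariant manifold in $C^\infty(\T,\R^2)$ of the form
\[
V=c(U,h)=h^2c_2(U)+h^4c_4(U)+\OO(h^6)\,,\qquad\av{c(U,h)}=0\,.
\]
A formal near-identity transformation of $C^\infty(\T,\R)$,
\[
U\mapsto U+h^2\widetilde G_2(U)+h^4\widetilde G_4(U)+h^6\widetilde G_6(U,t)+\OO(h^8)\,,
\]
takes the dynamics on this manifold into
\begin{equation}\label{eq:NF}
U_t=\mathcal C_1K_1(U)+h^2\mathcal C_3K_3(U)+h^4\mathcal C_5K_5(U)
+h^6\mathcal C_7\,[K_7(U)+R(U)]+\OO(h^8)\,.
\end{equation}
Here $K_1,\dots,K_7$ are the first four vector fields of the KdV hierarchy. The scalars
$\mathcal C_{2k+1}=4^{-k}/(2k+1)!+\OO(h^2)$ are polynomials in $h^2$, $\av U$ and $\av{U^2}$,
and hence constants of motion of the hierarchy. The remainder is
\begin{equation}\label{eq:R}
R(U)=\frac{840}{\alpha^3}\,\big(14\alpha^3-27\alpha\beta+12\gamma\big)\,U^3U_x\,,
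\end{equation}
so $R=0$ when $14\alpha^3-27\alpha\beta+12\gamma=0$. Time enters the transformation only through
a translation: $\widetilde G_6(U,t)=\widetilde G_6(U,0)-t\,\theta(U)U_x$ for a scalar
$\theta(U)$.
\end{theorem}

\begin{remark}\label{rmk:lax}
We use Lax's description of the KdV hierarchy \cite{Lax}, see also \cite[Chapter 1]{Dic}. Let
$H=\partial^2+w$. For each $k\geq0$ there is a skew-symmetric differential operator
$A_k=4^k\partial^{2k+1}+\dots$ such that $[A_k,H]$ is multiplication by $K_{2k+1}(w)$. Its
coefficients are polynomials in $w,w_x,\dots$, and it is homogeneous of weight $2k+1$ when $w$
has weight $2$ and each derivative has weight $1$. All $K_{2k+1}$ conserve $\av w$ and
$\av{w^2}$. The only explicit formulas that we need are $K_1=w_x$ and $K_3=w_{3x}+6ww_x$.
\end{remark}

\begin{remark}
In \cite{GPR} the dependence on time removes a multiple of $\av{(U_x)^3}$ from the equation.
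Here it removes a drift $h^6\theta(U)U_x$, which does not change the shape of the wave. The
corrections to the leading values of the $\mathcal C_{2k+1}$ depend in general on the choice of
transformation. The proof gives a finite procedure for finding ours, but does not use their
values, and we do not list them.
\end{remark}

\section{Quasi unidirectional waves}\label{sec:waves}

Put $\eps=h^2/4$, $r=U+V$ and $p=U-V$. Then \eqref{eq:UV} becomes
\begin{equation}\label{eq:rp}
r_t=Dp\,,\qquad p_t=D\varphi(r)\,,
\end{equation}
where
\[
D=\sum_{k\geq0}\frac{\eps^k\partial^{2k+1}}{(2k+1)!}\,,\qquad
\varphi(r)=\frac\alpha\eps W'\Big(\frac{\eps r}\alpha\Big)
=r+\eps r^2+\frac\beta{\alpha^2}\eps^2r^3+\frac\gamma{\alpha^3}\eps^3r^4+\OO(\eps^4)\,.
\]

Let $\partial^{-1}F$ be the primitive of $F-\av F$ with zero average. A \emph{monomial} is built
from $1$ and $r$ by finitely many products and applications of $\partial$, $\partial^{-1}$ and
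$\av{\,\cdot\,}$. An \emph{expression} is a power series in $\eps$ whose coefficients are finite
linear combinations of monomials. It is a \emph{scalar} if it does not depend on $x$. A
\emph{near-identity transformation} is an expression $r+\OO(\eps)$, and its inverse is again
one. Expressions commute with translations, so their Gateaux derivatives satisfy
\begin{equation}\label{eq:transl}
X'(r)\,r_x=X(r)_x\,.
\end{equation}

\begin{theorem}\label{thm:manifold}
There is exactly one expression $c=\OO(\eps)$ with zero average whose graph $V=c(U)$ is
invariant. In the variables $(r,p)$, this graph and the dynamics on it have the form
\begin{equation}\label{eq:PY}
p=P(r)=r+\frac\eps2\big(r^2-\av{r^2}\big)+\OO(\eps^2)\,,\qquad
r_t=Y(r)=r_x+\frac\eps6K_3(r)+\OO(\eps^2)\,.
\end{equation}
Moreover, if expressions $\widetilde Y=r_x+\OO(\eps)$ and $Z$ satisfy
\begin{equation}\label{eq:approx}
\av{\widetilde Y}=\OO(\eps^4)\,,\qquad
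\widetilde Y'\widetilde Y=D^2\varphi(r)-2\eps^3Z_{xx}+\OO(\eps^4)\,,
\end{equation}
then $Y=\widetilde Y+\eps^3Z_x+\OO(\eps^4)$.
\end{theorem}

\begin{proof}
The graphs $V=c(U)=\OO(\eps)$ with $\av c=0$ are the graphs $p=P(r)=r+\OO(\eps)$ with
$\av P=\av r$. Since $D$ is invertible on expressions with zero average, $P\mapsto Y=DP$ is a
bijection from these onto the expressions $Y=r_x+\eps Y_1+\eps^2Y_2+\dots$ with zero average.
Invariance means $P'DP=D\varphi$. Both sides have zero average, so this is equivalent to
$Y'Y=D^2\varphi$. By \eqref{eq:transl}, the terms of order $\eps^k$, $k\geq1$, in the last
equation read
\begin{equation}\label{eq:rec}
2\,\partial Y_k=(D^2\varphi)_k-\sum_{0<j<k}Y_j'\,Y_{k-j}\,.
\end{equation}
If $Y_1,\dots,Y_{k-1}$ have zero average, then so has the right hand side. Hence there is a
unique solution $Y_k$ with zero average. For $k=1$ we get
$2\partial Y_1=\frac13r_{4x}+(r^2)_{xx}$, which gives \eqref{eq:PY}. Finally, under
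\eqref{eq:approx} the coefficients of $\widetilde Y+\eps^3Z_x$ have zero average and satisfy
\eqref{eq:rec} for $k\leq3$, so they agree with those of $Y$.
\end{proof}

\begin{remark}
The normalisation $\av c=0$ is the one used in \cite[Theorem 2]{GPR}, so we are working on the
same manifold. Indeed \eqref{eq:PY} gives $c_2=\frac1{16}(\av{U^2}-U^2)$. We shall not need
formulas for $c_4$, $Y_2$ or $Y_3$.
\end{remark}

\section{Two normal form theorems}\label{sec:normal}

We write $\varphi_T$, $P_T$, $Y_T$ for $\varphi$, $P$, $Y$ in the case of the Toda chain. Thus
\begin{equation}\label{eq:phi}
\varphi_T(r)=\frac{e^{2\eps r}-1}{2\eps}\,,\qquad
\varphi(r)=\varphi_T(r)+\delta\eps^2r^3+\eta\eps^3r^4+\OO(\eps^4)\,,
\end{equation}
where $\delta=\beta/\alpha^2-\frac23$ and $\eta=\gamma/\alpha^3-\frac13$.

\begin{theorem}[From FPUT to Toda]\label{thm:FT}
A near-identity transformation $r\mapsto s$ takes $r_t=Y(r)$ into
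\[
s_t=Y_T(s)+\eps^3\Big(\frac{4\eta-9\delta}2\,s^3+\frac\delta4\av{s^3}\Big)s_x+\OO(\eps^4)\,.
\]
\end{theorem}

\begin{theorem}[From Toda to KdV]\label{thm:TK}
A near-identity transformation $s\mapsto w$ takes $s_t=Y_T(s)$, to all orders, into
\[
w_t=\sum_{k\geq0}\eps^k\,\Gamma_k\,K_{2k+1}(w)\,.
\]
The $\Gamma_k$ are scalars, and there are real numbers $\mu_k,\nu_k,\rho_k$ such that
\begin{equation}\label{eq:Gamma}
\Gamma_k=\frac1{(2k+1)!}+\eps\mu_k\av w+\eps^2\big(\nu_k\av w^2+\rho_k\av{w^2}\big)+\OO(\eps^3)\,.
\end{equation}
\end{theorem}

\noindent Before proving these two theorems, we show that they imply the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the manifold of Theorem \ref{thm:manifold} and compose the near-identity transformations
$U\mapsto r=U+c(U)\mapsto s\mapsto w$. A near-identity transformation changes a term of order
$\eps^3$ only by $\OO(\eps^4)$. Therefore
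\[
w_t=\sum_{k=0}^3\eps^k\Gamma_kK_{2k+1}(w)
+\eps^3\Big(\frac{4\eta-9\delta}2\,w^3+\frac\delta4\av{w^3}\Big)w_x+\OO(\eps^4)\,.
\]
Let $\mathcal C_{2k+1}$ be $4^{-k}\Gamma_k$ truncated after the power $\min(2,3-k)$ of $\eps$.
By \eqref{eq:Gamma} it has the required form. Since $h^6\mathcal C_7=\eps^3/5040$ and
\[
3\alpha^3(4\eta-9\delta)=14\alpha^3-27\alpha\beta+12\gamma\,,
\]
the term in $w^3w_x$ equals $h^6\mathcal C_7R(w)$, with $R$ as in \eqref{eq:R}. What is left is
the term of order $\eps^3$ in $\Gamma_0K_1$ and the term in $\av{w^3}w_x$. Their sum is
$h^6X(w)$, where $X(w)=\theta(w)w_x$ for a scalar $\theta$.

We thus have $w_t=F(w)+h^6X(w)+\OO(h^8)$, where $F(w)=w_x+\OO(h^2)$ is the vector field in
\eqref{eq:NF}. By \eqref{eq:transl}, the variable $\tilde w=w-h^6tX(w)$ satisfies
\[
\tilde w_t=F(w)-h^6tX(w)_x+\OO(h^8)=F(\tilde w)+\OO(h^8)\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:FT}}\label{sec:FT}

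From now on, time derivatives of expressions in $s$ are taken along the Toda flow $s_t=Y_T(s)$.
We shall find $r=s+\OO(\eps)$ that solves the FPUT equation $r_{tt}=D^2\varphi(r)$ up to an
explicit error of order $\eps^3$, and then apply Theorem \ref{thm:manifold}.

\paragraph{The linearised Toda equation.}
Write
\[
y=\varphi_T(s)\,,\qquad E=\varphi_T'(s)=1+2\eps y\,,\qquad\Lambda X=X_{tt}-D^2(EX)\,.
\]
We try
\begin{equation}\label{eq:ansatz}
r=s+\eps\delta\,m_1+\eps^2\delta^2m_2
\end{equation}
with expressions $m_1,m_2$. Since $s_{tt}=D^2y$, Taylor expansion of \eqref{eq:phi} gives
\begin{equation}\label{eq:residual}
\begin{split}
r_{tt}-D^2\varphi(r)={}&\eps\delta\big[\Lambda m_1-\eps D^2(s^3)\big]
+\eps^2\delta^2\big[\Lambda m_2-\eps(m_1^2+3s^2m_1)_{xx}\big]\\
&-\eps^3\eta\,(s^4)_{xx}+\OO(\eps^4)\,.
\end{split}
\end{equation}
By \eqref{eq:transl} and \eqref{eq:PY}, every expression $X$ satisfies
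$(\partial_t-D)X=\frac\eps6(X'K_3-X_{3x})+\OO(\eps^2)$. In particular
$(\partial_t-D)^2X=\OO(\eps^2)$, and hence
\begin{equation}\label{eq:Lambda}
\Lambda X=2D(X_t-DX)-2\eps(sX)_{xx}+\OO(\eps^2)=\frac\eps3B(X)_x+\OO(\eps^2)\,,
\end{equation}
where $B(X)=X'K_3-X_{3x}-6(sX)_x$ is the Lie bracket of $X$ with $K_3$.

\paragraph{The energy density.}
Let $\Phi=\int_0^s\varphi_T(z)\,dz$. The Toda equations $s_t=Dp$, $p_t=Dy$ hold for $p=P_T(s)$,
and remain true if a conserved scalar is added to $p$. We add $\eps/2$ times the energy
$\av{\Phi+\frac12P_T^2}=\av{s^2}+\OO(\eps)$. In this section we therefore have
\begin{equation}\label{eq:p}
p=s+\frac\eps2s^2+\OO(\eps^2)\,.
\end{equation}
The energy density and the energy current are
\[
e=\Phi+\tfrac14(p_+^2+p_-^2)\,,\qquad J=\tfrac12p\,(y_++y_-)\,.
\]
Both are even in $h$, so they are expressions. Using $y_t=E\,Dp$ and $DE=2\eps p_t$, we find
\begin{align*}
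e_t&=\frac{p_+(y_{++}+y)-p_-(y+y_{--})}{2h}=DJ\,,\\
J_t&=\frac{y_+^2-y_-^2+pE_+(p_{++}-p)+pE_-(p-p_{--})}{2h}
=\frac12D\big(y^2+Ep_+p_-\big)-\frac\eps3(p^3)_t\,.
\end{align*}
Because $\frac14(p_+-p_-)^2=\eps s_t^2$, it follows that
\[
\Lambda e=D^2\big(\tfrac12y^2-E\Phi-\eps Es_t^2\big)-\frac\eps3D(p^3)_t\,.
\]
Differentiating $s_{tt}=D^2y$ twice in time gives $\Lambda s_{tt}=2\eps D^2(Es_t^2)$. We obtain
the exact identity
\begin{equation}\label{eq:key}
\Lambda\big(e+\tfrac12s_{tt}\big)=D^2\big(\tfrac12y^2-E\Phi\big)-\frac\eps3D(p^3)_t\,.
\end{equation}

\paragraph{The term linear in $\delta$.}
We expand the right hand side of \eqref{eq:key}. The function $\frac12y^2-E\Phi$ vanishes at
$s=0$, and its derivative in $s$ is $-2\eps E\Phi=-\eps s^2-\frac83\eps^2s^3+\OO(\eps^3)$. So
\[
\tfrac12y^2-E\Phi=-\tfrac13\eps s^3-\tfrac23\eps^2s^4+\OO(\eps^3)\,.
\]
By \eqref{eq:p} we have $p^3=s^3+\frac32\eps s^4+\OO(\eps^2)$. The first equality in
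\eqref{eq:Lambda}, with $X=s^3$, then gives
\[
D(p^3)_t=D^2(s^3)+\tfrac12\Lambda(s^3)+\tfrac52\eps(s^4)_{xx}+\OO(\eps^2)\,.
\]
Inserting both formulas in \eqref{eq:key}, we get
\[
\Lambda\big(e+\tfrac12s_{tt}+\tfrac16\eps s^3\big)
=-\tfrac23\eps D^2(s^3)-\tfrac32\eps^2(s^4)_{xx}+\OO(\eps^3)\,.
\]
We therefore choose
\begin{equation}\label{eq:m1}
m_1=-\tfrac32\Big(e+\tfrac12s_{tt}+\tfrac16\eps\big(s^3-\av{s^3}\big)\Big)\,.
\end{equation}
The average is subtracted so that $\av{m_1}=-\frac32\av e$ is conserved. By \eqref{eq:Lambda} we
have $\Lambda\av{s^3}=-2\eps\av{s^3}s_{xx}+\OO(\eps^2)$, and so
\begin{equation}\label{eq:Lm1}
\Lambda m_1-\eps D^2(s^3)=\eps^2\big(\tfrac94s^4-\tfrac12\av{s^3}s\big)_{xx}+\OO(\eps^3)\,.
\end{equation}
The coefficient $\frac94$ is the origin of the condition $4\eta=9\delta$.

\paragraph{The term quadratic in $\delta$.}
Here only the leading order matters. From $m_1=-\frac34(2s^2+s_{xx})+\OO(\eps)$ we get
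$m_1^2+3s^2m_1=\frac9{16}(s_{xx}^2-4s^4)+\OO(\eps)$. The Leibniz rule gives (compare
\cite[Table 3]{GPR})
\begin{align*}
B(s_{4x})&=24s_xs_{4x}+60s_{xx}s_{3x}\,,&
B(ss_{xx})&=12ss_xs_{xx}-3s_xs_{4x}-3s_{xx}s_{3x}\,,\\
B(s_x^2)&=6s_x^3-6s_{xx}s_{3x}\,,&
B(s^3)&=-6s_x^3-18ss_xs_{xx}-6s^3s_x\,,
\end{align*}
where $s_x^2$ means $(s_x)^2$, and so on. We choose
\begin{equation}\label{eq:m2}
m_2=\tfrac9{32}\big(3s_{4x}+24ss_{xx}+16s_x^2+16s^3\big)\,,\quad\text{so that}\quad
B(m_2)=\tfrac{27}{16}\big(s_{xx}^2-4s^4\big)_x\,.
\end{equation}
By \eqref{eq:Lambda}, the second square bracket in \eqref{eq:residual} is then $\OO(\eps^2)$.
Moreover $\av{m_2}_t=\frac\eps6\av{B(m_2)}+\OO(\eps^2)=\OO(\eps^2)$.

\paragraph{Conclusion.}
Let $r_t=\widetilde Y(r)$ be the Toda flow written in the variable \eqref{eq:ansatz}. Then
$\av{\widetilde Y}=\av r_t=\eps^2\delta^2\av{m_2}_t=\OO(\eps^4)$. Since
$r_{tt}=\widetilde Y'\widetilde Y$, equations \eqref{eq:residual} and \eqref{eq:Lm1} show that
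\eqref{eq:approx} holds with
\[
Z=\frac{4\eta-9\delta}8\,r^4+\frac\delta4\av{r^3}\,r\,.
\]
Theorem \ref{thm:manifold} gives $Y=\widetilde Y+\eps^3Z_x+\OO(\eps^4)$. In the variable $s$,
this is Theorem \ref{thm:FT}.\qed

\section{Proof of Theorem \ref{thm:TK}}\label{sec:TK}

In this section $p=P_T(s)$. An \emph{operator} is a power series in $\eps$ whose terms are
differential operators of finite order, with linear combinations of monomials as coefficients.
Adjoints are taken in $L^2(\T)$. We shall use that a nonzero symmetric differential operator has
even order, and a nonzero skew-symmetric one has odd order.

\paragraph{The Lax pair.}
Let $\tau=\exp(h\partial/2)$ be the shift by $h/2$, let $N=\tau\circ\exp(\eps s)\circ\tau$, and
set
\[
L=\frac{N+N^*-2}{h^2}+\frac p2\,,\qquad M=\frac{N-N^*}{2h}\,.
\]
Changing the sign of $h$ exchanges $N$ and $N^*$, so $L$ and $M$ are power series in $\eps$.
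The operator $L=\partial^2+s+\OO(\eps)$ is symmetric and $M$ is skew-symmetric. The Toda
equations give
\[
[N,N^*]=E_+-E_-=\frac{h^3}2p_t\,,\qquad[N,p]=\frac4hN_t\,,\qquad[N^*,p]=-\frac4hN^*_t\,,
\]
and hence $L_t=[M,L]$.

More generally, call a pair of operators $(L,M)$ \emph{admissible} if
$L=\partial^2+s+\OO(\eps)$ is symmetric, $M$ is skew-symmetric, and
\begin{equation}\label{eq:adm}
L_t=[M,L]+Q(L)\,,\qquad Q(0)=0\,,
\end{equation}
where $Q(\lambda)$ is, at each order in $\eps$, a polynomial in $\lambda$ with scalar
coefficients. Two moves preserve admissibility.
\begin{itemize}
\item[(a)] Replace $L$ by $\hat L=L-\sigma L^k$, where $k\geq1$ and $\sigma=\OO(\eps)$ is a
scalar. Indeed,
\[
\hat L_t-[M,\hat L]=(1-k\sigma L^{k-1})\,Q(L)-\sigma_tL^k\,,
\]
and formal inversion expresses $L$ as a series in $\hat L$ without constant term.
\item[(b)] For a skew-symmetric $S=\OO(\eps)$, replace $L$ by $e^SLe^{-S}$ and $M$ by
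\begin{equation}\label{eq:gauge}
e^SMe^{-S}+(e^S)_t\,e^{-S}
=\sum_{j\geq0}\Big(\frac{\operatorname{ad}_S^jM}{j!}+\frac{\operatorname{ad}_S^jS_t}{(j+1)!}\Big)\,,
\qquad\operatorname{ad}_S=[S,\cdot\,]\,.
\end{equation}
\end{itemize}

\paragraph{Reduction to a Hill operator.}
Suppose that $L-\partial^2$ is a multiplication operator modulo $\eps^l$, where $l\geq1$, and
that the coefficient of $\eps^l$ in $L$ has leading term $b\,\partial^{2k}$ with $k\geq1$. Apply
(a) and then (b), with
\begin{equation}\label{eq:S}
\sigma=\eps^l\av b\,,\qquad
S=\frac{\eps^l}4\big(g\circ\partial^{2k-1}+\partial^{2k-1}\circ g\big)\,,\qquad
g=\partial^{-1}b\,.
\end{equation}
Modulo $\eps^{l+1}$ this adds $-\sigma(\partial^2+s)^k+[S,\partial^2+s]$ to $L$. Thus $b$ is
replaced by $b-\av b-g_x=0$, and the order of the coefficient of $\eps^l$ drops. After finitely
many steps this coefficient is a multiplication operator, and we pass to $l+1$. The steps at
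level $l$ change $L$, $M$ and $Q$ by $\OO(\eps^l)$. In the formal limit we obtain an admissible
pair $(H,M)$ with
\[
H=\partial^2+w\,,\qquad w=s+\OO(\eps)\,.
\]
This defines the transformation $s\mapsto w$.

\paragraph{The equation for $w$.}
Express everything in terms of $w$, so that $H$ does not contain $\eps$. Let $M_l$ and $Q_l$ be
the coefficients of $\eps^l$ in $M$ and $Q$. Since $H_t=w_t$, equation \eqref{eq:adm} shows that
$[M_l,H]+Q_l(H)$ is a multiplication operator. For $k$ large enough we can write
\[
M_l=a\,\partial^{2k+1}+\text{lower order}\,,\qquad
Q_l(\lambda)=\kappa\lambda^{k+1}+\text{lower degree}\,,
\]
where $a$ and $\kappa$ may vanish. The coefficient of $\partial^{2k+2}$ gives $\kappa=2a_x$.
Averaging over $\T$, we see that $\kappa=0$ and that $a$ is a scalar. By Remark \ref{rmk:lax} we
may subtract $4^{-k}aA_k$ from $M_l$ and repeat the argument with $k-1$ in place of $k$. After
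the step $k=0$ nothing is left, because $M_l$ is skew-symmetric and $Q_l(0)=0$. Hence $Q=0$ and
$M=\sum_kC_kA_k$ for certain scalars $C_k$, so that
\begin{equation}\label{eq:w}
w_t=\sum_{k\geq0}C_kK_{2k+1}(w)\,.
\end{equation}

\paragraph{The coefficients.}
It remains to show that $C_k=\eps^k\Gamma_k$ with $\Gamma_k$ as in \eqref{eq:Gamma}. This is a
matter of scaling. The \emph{degree} $d$ of a monomial $X$ is its number of factors $s$. Its
\emph{index} $i$ is the number of $\partial$'s in it minus the number of $\partial^{-1}$'s. Give
the term $\eps^lX\partial^m$ the weight $2d+i+m-2l$. We say that an expression or operator has
\emph{type} $(\omega,i_0)$ if it can be written with terms of weight $\omega$ and index at least
$i_0$. Types add under products. In a commutator the index gains one more unit, because the
terms in which no coefficient is differentiated cancel.

The expression $D^2\varphi_T$ has type $(4,2)$. By \eqref{eq:rec}, $Y_T$ has type $(3,1)$, so
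$P_T$ has type $(2,0)$ and a time derivative adds $(1,1)$ to the type. The initial $L$ and $M$
thus have types $(2,0)$ and $(1,0)$. Every step \eqref{eq:S} preserves these types. Indeed,
$\sigma L^k$ has type $(2,0)$ and $S$ has type $(0,-1)$, so $\operatorname{ad}_S$ preserves
types and $S_t$ in \eqref{eq:gauge} has type $(1,0)$. It follows that $s\mapsto w$ and its
inverse have type $(2,0)$, and that the final $M$ has type $(1,0)$ also in terms of $w$. Since
$A_k$ has type $(2k+1,0)$, the subtractions above produce $C_k$ of type $(-2k,0)$.

The coefficient of $\eps^{k+l}$ in $C_k=\av{C_k}$ is therefore a combination of averages of
monomials in $w$ with
\[
2d+i=2l\,,\qquad i\geq0\,.
\]
It vanishes for $l<0$, and it is a real number for $l=0$. For $l=1,2$, note that a nonzero
monomial of degree $0$ equals $1$ and has index $0$. A nonzero monomial of degree $1$ and index
$i\in\Z$ equals $\partial^i(w-\av w)$, or possibly $w$ or $\av w$ if $i=0$. For $l=1$ we thus
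get a multiple of $\av w$. For $l=2$ the monomials with $d=1$ have zero average. Those with
$d=2$ have average $0$ or $\av{X_1X_2}$, where $X_1$ and $X_2$ have degree $1$ and opposite
indices. After integration by parts this is a combination of $\av w^2$ and $\av{w^2}$.

Finally we linearise at zero. The linear part of $Y_T$ is $Ds$, since this solves
\eqref{eq:rec} for $\varphi(s)=s$. The map $s\mapsto w$ fixes $0$, and its linear part is a
Fourier multiplier, which commutes with $D$. So \eqref{eq:w} gives
$\sum_kC_k(0)\,\partial^{2k+1}=D$, that is, $C_k(0)=\eps^k/(2k+1)!$. This proves
\eqref{eq:Gamma}, and with it Theorem \ref{thm:TK}.\qed

\end{document}
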